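\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dl}[1]{\frac{d#1}{#1}}

\title[Diagonal Poisson structures on Fano manifolds]{Diagonal Poisson structures on Fano manifolds of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generically symplectic Poisson structures on Fano manifolds whose degeneracy divisor has simple normal crossings outside a set of codimension four. With no assumption on the Picard group, we prove that if the pseudoindex is at least three then the manifold is toric, and we determine the Poisson structure. If the pseudoindex is at least four then the Poisson structure is invariant under the torus.
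\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Poisson structures}
Let $X$ be a complex manifold of dimension $2n$. A Poisson structure $\Pi\in H^0(X,\bigwedge^2TX)$ is generically symplectic if $\Pi^n\neq0$. The zeros of $\Pi^n$ then form an anticanonical divisor $\D(\Pi)$, the degeneracy divisor.

A normal crossing divisor is always understood to be reduced, and it is simple if its irreducible components are smooth. We say that a divisor on a variety has {\bf (simple) normal crossings in codimension 3} if, outside a closed subset of codimension at least $4$, the variety is smooth and the divisor has (simple) normal crossings.

\subsection{Diagonal Poisson structures}
We call a Poisson structure on a projective manifold $X$ {\bf diagonal} if $X$ is toric and the structure is invariant under the torus. On the open orbit it takes the form
\[
\Pi=\sum_{i<j}c_{ij}\,x_ix_j\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial x_j},\qquad c_{ij}\in\C .
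\]

Lima and Pereira \cite{LP} considered a Fano manifold $X$ of dimension $2n\geq4$ with cyclic Picard group. They proved that if $\D(\Pi)$ has simple normal crossings, then $X=\PP^{2n}$ and $\Pi$ is diagonal. Pym \cite{Pym} gave a second proof. For larger Picard groups, Okumura treated products of Fano manifolds of Picard number one \cite{Ok1} and blow-ups of projective spaces along a linear subspace \cite{Ok2}.

Our main result makes no assumption on the Picard group. It is stated in terms of the pseudoindex $\iota(X)$, the least anticanonical degree of a rational curve on $X$. For a cubic form $g(u,v,w)$ put
\[
\omega_g=\frac{u\,dv\wedge dw+v\,dw\wedge du+w\,du\wedge dv}{g(u,v,w)} .
\]

\begin{THM}\label{T:A}
Let $\Pi$ be a generically symplectic Poisson structure on a Fano manifold $X$. Suppose that $\D(\Pi)$ has simple normal crossings in codimension 3.
\begin{enumerate}
\item If $\iota(X)\geq4$, then $X$ is toric and $\Pi$ is diagonal.
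\item If $\iota(X)=3$, then $X$ is toric. Its Cox ring is a polynomial ring in homogeneous variables $u_a,v_a,w_a$ $(1\le a\le s)$ and $z_1,\dots,z_m$, with $s,m\geq0$, such that
\[
\D(\Pi)=\{g_1(u_1,v_1,w_1)\cdots g_s(u_s,v_s,w_s)\,z_1\cdots z_m=0\}.
\]
Each $g_a$ is either a smooth cubic or $w_a(u_av_a-w_a^2)$. The form $\Pi^{-1}$ is a linear combination, with constant coefficients, of the $\omega_{g_a}$ and the $\dl{f_i}\wedge\dl{f_j}$, where the $f_i$ are the prime factors of this equation.
\end{enumerate}
\end{THM}

The conclusion of (1) fails for pseudoindex $3$, and the normal form in (2) fails for pseudoindex $2$. For pseudoindex $1$ the manifold need not be toric. Simple normal crossings outside a set of codimension $3$ are not enough, even on $\PP^{2n}$. Examples are given in Subsection \ref{S:examples}. We do not know whether $X$ must be toric when $\iota(X)=2$.

When the Picard group is cyclic no bound on the pseudoindex is needed. We can also allow the components of the divisor to cross themselves, which the proofs in \cite{LP,Pym} do not.

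\begin{THM}\label{T:B}
Let $\Pi$ be a generically symplectic Poisson structure on a Fano manifold $X$ of dimension $2n\geq4$ with cyclic Picard group. Suppose that $\D(\Pi)$ has normal crossings in codimension 3, and that either these crossings are simple or $\D(\Pi)$ is reducible. Then $X=\PP^{2n}$ and $\Pi$ is diagonal.
\end{THM}

The case of an irreducible divisor which crosses itself remains open.

\subsection{A criterion in homogeneous coordinates}
Both theorems come from a necessary and sufficient condition. It holds on every manifold of Fano type, a class which contains all Fano manifolds and all projective toric manifolds.

\begin{THM}\label{T:C}
Let $\Pi$ be a generically symplectic Poisson structure on a projective manifold $X$ of Fano type. Then $\Pi$ is diagonal if and only if the divisor cut out by $\Pi^n$ on the spectrum of the Cox ring of $X$ has simple normal crossings in codimension 3.
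\end{THM}

The role of codimension $3$ can already be seen locally.

\begin{THM}\label{T:D}
Let $\Pi$ be a generically symplectic Poisson structure on any complex manifold. If $\D(\Pi)$ has normal crossings in codimension 3, then it has normal crossings everywhere.
\end{THM}

To prove Theorems \ref{T:C} and \ref{T:D} we write $\Pi^{-1}$ in terms of logarithmic $1$-forms and then use its nondegeneracy. Cerveau and Lins Neto \cite{CLN} obtained such expressions for closed logarithmic forms on $\PP^N$, and on germs whose polar divisor has simple normal crossings outside the origin. We follow their method of subtracting residues. To deduce Theorem \ref{T:A}, we show that for $\iota(X)\ge 3$ the criterion can fail only because of a fibration of $X$ by planes, and we then analyze these fibrations.

\section{Logarithmic forms}

This section recalls some facts on residues and proves Theorem \ref{T:D}.

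\subsection{Basic definitions}\label{S:basic}
Throughout the paper we write $D=\D(\Pi)$ and $\omega=\Pi^{-1}$. The form $\omega$ is closed, and it becomes holomorphic when multiplied by a local equation of $D$. Where $D$ has normal crossings, $\omega$ is therefore logarithmic. It is nondegenerate on $TX(-\log D)$, because $\omega^n$ generates $K_X(D)$; see \cite{Goto,Pym}. Conversely, the inverse of a closed nondegenerate logarithmic $2$-form defined outside a set of codimension $2$ extends to a Poisson structure.

Let $\eta$ be a closed logarithmic $2$-form with poles on a simple normal crossing divisor $\sum D_i$. Its residue $\Res_{D_i}\eta$ is a closed logarithmic $1$-form on $D_i$. The residue of this $1$-form along $D_i\cap D_j$ is a locally constant function $b_{ij}=-b_{ji}$, called the biresidue. If the $b_{ij}$ are constant and $D_i=\{f_i=0\}$, then all the residues of
\begin{equation}\label{E:subtract}
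\eta-\sum_{i<j}b_{ij}\dl{f_i}\wedge\dl{f_j}
\end{equation}
are holomorphic $1$-forms.

A form on a smooth algebraic variety is called logarithmic if it is so on a normal crossing compactification. By \cite{Deligne}, this does not depend on the compactification and is preserved by pull-back. Such forms are closed, satisfy the K\"unneth formula, and inject into cohomology. In particular they are invariant under any connected algebraic group acting on the variety.

\subsection{Local branches}
The next lemma is a local version of an argument of Fulton and Hansen \cite{FH}.

\begin{lemma}\label{L:branch}
Let $Y\subset(\C^N,0)$ be an irreducible germ of hypersurface with normal crossings outside a germ $S$ of dimension at most $N-4$. Then $Y$ is smooth outside $S$.
\end{lemma}
\begin{proof}
Let $\nu:Y'\to Y$ be the normalization. The fiber product $Z=Y'\times_{\C^N}Y'$ is cut out by $N$ equations in the irreducible germ $Y'\times Y'$, which has dimension $2N-2$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, $Z$ is not a union of two proper closed subgerms meeting in dimension less than $(2N-2)-N-1=N-3$.

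Now $Z$ is the union of the diagonal and the closure of its complement. Since $\nu$ is an immersion outside $\nu^{-1}(S)$, these two sets meet only over $S$, hence in dimension at most $N-4$. So the second set is empty and $\nu$ is injective. A normal crossing divisor with one branch at each point is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{T:D}}
We work with germs at a point $p$. Let $S$ be the locus where $D$ fails to have normal crossings, and let $D_i=\{f_i=0\}$, $1\le i\le k$, be the irreducible components of the germ of $D$. By Lemma \ref{L:branch} they are smooth outside $S$.

Each $D_i\cap D_j$ is a complete intersection which is smooth in codimension $1$. It is thus normal, and irreducible as a germ. Hence the biresidues $b_{ij}$ of $\omega$ are constant. For $\eta=\omega$, the residues of \eqref{E:subtract} are holomorphic $1$-forms $\beta_i$ on $D_i\setminus S$.

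The hypersurface $D_i$ is Cohen--Macaulay and $S$ has codimension at least $3$ in it. So the local cohomology sheaves $\mathcal H^j_S(\OO_{D_i})$ vanish for $j\leq2$. The exact sequence
\[
0\longrightarrow\OO_{D_i}\xrightarrow{\ df_i\ }\Omega^1_X|_{D_i}\longrightarrow\Omega^1_{D_i}\longrightarrow0
\]
gives $\mathcal H^1_S(\Omega^1_{D_i})=0$. Therefore $\beta_i$ is the restriction of a holomorphic $1$-form $\tilde\beta_i$ on $(X,p)$, and
\[
\omega=\sum_{i<j}b_{ij}\dl{f_i}\wedge\dl{f_j}+\sum_i\dl{f_i}\wedge\tilde\beta_i+\sigma .
\]
Here $\sigma$ is holomorphic outside $S$, hence everywhere. Expanding the top power, we get
\[
f_1\cdots f_k\,\omega^n\equiv df_1\wedge\dots\wedge df_k\wedge\tau \pmod{f_1,\dots,f_k}
\]
with $\tau$ holomorphic. The left-hand side does not vanish at $p$. So $df_1,\dots,df_k$ are linearly independent at $p$. \qed

\medskip

The self-crossings of a normal crossing divisor have codimension $2$. Consequently, if $\D(\Pi)$ has simple normal crossings in codimension 3, then it is a simple normal crossing divisor. We use this from now on without comment.

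\section{Homogeneous coordinates}

Here we prove Theorem \ref{T:C}.

\subsection{The Cox ring}
A projective manifold $X$ is of Fano type if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample for some effective $\mathbb Q$-divisor $\Delta$. Such a manifold is simply connected, has no holomorphic forms of positive degree, and has a free Picard group of finite rank. Its Cox ring
\[
R=\bigoplus_{M\in\Pic X}H^0(X,M)
\]
is finitely generated \cite[Corollary 1.3.2]{BCHM}. It has log terminal singularities \cite[Theorem 1.1]{GOST}, and so it is Cohen--Macaulay. It is factorial, and the equations of prime divisors of $X$ are prime elements \cite{ADHL}.

The torus $T$ with character group $\Pic X$ acts on $V=\Spec R$. The {\bf irrelevant locus} $V_0\subset V$ is the common zero set of the sections of any very ample line bundle. It has codimension at least $2$, and its complement is a principal $T$-bundle $q:\widehat X\to X$; see \cite{ADHL}. The degree with respect to an ample class defines a subgroup $\C^*\subset T$ which contracts $V$ to a point, the vertex.

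For a divisor $Y$ on $X$, we write $\widehat Y$ for the divisor on $V$ with the same equation.

\subsection{Invariant forms on cones}

\begin{lemma}\label{L:cone}
Let $A=\bigoplus_{d\geq0}A_d$ be a finitely generated Cohen--Macaulay domain with $A_0=\C$. Suppose that $Y=\Spec A$ is smooth outside a set of codimension at least $3$. Then every $\C^*$-invariant regular $1$-form $\beta$ on the smooth locus of $Y$ is zero.
\end{lemma}
\begin{proof}
If the vertex is smooth, then $Y$ is an affine space with positive weights and the claim is clear. Otherwise $\dim Y\geq3$. Choose $m$ such that $A_m$ generates $\bigoplus_d A_{md}$, and let $Y'$ be the zero set of $\dim Y-3$ general elements of $A_m$. A general tangent vector of $Y$ is tangent to such a $Y'$, so it suffices to show that $\beta|_{Y'}=0$.

The cone $Y'$ is a Cohen--Macaulay threefold. Away from the vertex it is smooth and lies in the smooth locus of $Y$. Hence $\Sigma=(Y'\setminus 0)/\C^*$ is a projective surface with quotient singularities. The group $H^1(\Sigma,\OO_\Sigma)$ is a graded piece of $H^2_{\{0\}}(\OO_{Y'})$, so it vanishes.

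Let $\xi$ be the Euler vector field. The function $\beta(\xi)$ is regular of degree zero, so it is a constant $c$. For a general $h\in A_m$, the form $\beta-\frac cm\dl h$ descends to a rational $1$-form $\gamma$ on $\Sigma$. On the smooth locus of $\Sigma$ its only possible pole is logarithmic, along $\{h=0\}$, with residue $-c/m$. The residue theorem on a general hyperplane section gives $c=0$.

Thus $\gamma$ is regular on the smooth locus of $\Sigma$. As $\Sigma$ has quotient singularities, $\gamma$ extends to a resolution $\widetilde\Sigma$, and $H^1(\widetilde\Sigma,\OO)=H^1(\Sigma,\OO)=0$. Hodge symmetry gives $\gamma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:C}}
If $\Pi$ is diagonal, then $D$ is the toric boundary. By \cite{Cox}, $V$ is an affine space and $\widehat D$ is the union of its coordinate hyperplanes.

Conversely, suppose that $\widehat D$ has simple normal crossings in codimension 3. Then so does $D$, which is therefore a simple normal crossing divisor. Let $f_1,\dots,f_k\in R$ be the equations of its components $D_i$. Let $V^\circ$ be the largest smooth open set of $V$ on which $\widehat D$ has simple normal crossings. By Hartogs' theorem, $q^*\omega$ extends to a closed logarithmic form on $V^\circ$.

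The scheme $\widehat D_i\cap\widehat D_j$ is Cohen--Macaulay and smooth in codimension $1$, hence normal. It is connected because it is a cone, so it is irreducible. Thus the biresidues $b_{ij}$ of $q^*\omega$ are constant.

Let $\sigma$ be the form \eqref{E:subtract} for $\eta=q^*\omega$. It is $T$-invariant, and its residues vanish by Lemma \ref{L:cone} applied to the $\widehat D_i$. So $\sigma$ is regular on $V^\circ$. Lemma \ref{L:cone}, now applied to $V$, shows that $i_\xi\sigma=0$ for every $\xi$ in the Lie algebra $\mathfrak t$ of $T$. Hence $\sigma$ descends to a holomorphic $2$-form on $X$, which must be zero. We have proved that
\[
q^*\omega=\sum_{i<j}b_{ij}\dl{f_i}\wedge\dl{f_j}.
\]

Let $\Lambda$ be the vector space with basis the forms $df_i/f_i$, and let $\Lambda_0\subset\Lambda$ be the annihilator of $\mathfrak t$. The elements of $\Lambda_0$ descend to sections of $\Omega^1_X(\log D)$. The right-hand side above defines an element of $\bigwedge^2\Lambda$ whose contraction with every $\xi\in\mathfrak t$ is zero. It therefore lies in $\bigwedge^2\Lambda_0$. Since $\omega^n\ne0$, there are $\theta_1,\dots,\theta_{2n}\in\Lambda_0$ with $\theta_1\wedge\dots\wedge\theta_{2n}\neq0$ on $X$. This product is a section of the trivial bundle $K_X(D)$, so the $\theta_i$ trivialize $\Omega^1_X(\log D)$.

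We conclude by a standard argument, cf.\ \cite{Winkelmann}. The dual frame of the $\theta_i$ spans the Lie algebra of the linear algebraic group $G=\Aut^0(X,D)$. This group is commutative because the $\theta_i$ are closed. All its orbits in $X\setminus D$ are open, so it acts transitively, and hence freely, on $X\setminus D$. The $\theta_i$ form a basis of its invariant $1$-forms. No nonzero combination of them is exact, since each has a nonzero residue. So $G$ has no additive factor and is a torus. It preserves $\omega$, and $\Pi$ is diagonal. \qed

\section{The irrelevant locus}

If $D$ has simple normal crossings, the condition in Theorem \ref{T:C} can fail only along $V_0$. This section describes the components of $V_0$ which are large enough to matter.

\begin{prop}\label{P:irrelevant}
Let $X$ be a Fano manifold with $\iota(X)\geq3$, and let $W$ be an irreducible component of $V_0$ of codimension $c\leq3$. Then $c=\iota(X)=3$. Moreover, there is a $\PP^2$-bundle $\varphi:X^\circ\to B$ over a smooth base, defined on an open set whose complement in $X$ has codimension at least $2$, with the following property. A nonzero homogeneous element of $R$ vanishes on $W$ if and only if it has positive degree on the lines in the fibers of $\varphi$.
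\end{prop}

The proof occupies the next two subsections. We put $N=\dim X$ and $L=-K_X$.

\subsection{Rational curves of small degree}
Let $\widetilde V$ be the normalization of the closure of the graph of $q$, with projections $\pi:\widetilde V\to V$ and $p:\widetilde V\to X$. It is the normalized blow-up of the ideal generated by the sections of a very ample bundle, so $\pi^{-1}(V_0)$ has pure codimension $1$. Let $E_j$ be those of its components which map onto $W$. Choose an open set $U\subset V$ meeting $W$ over which there are no other components.

On a small Zariski open set of $X$, choose \'etale coordinates $x_1,\dots,x_N$ and a trivialization of $q$, with fiber coordinates $t_1,\dots,t_\rho$. The local generator $(dx_1\wedge\dots\wedge dx_N)^{-1}$ of $L$ defines a local function $e$ on $\widehat X$ without zeros. Put
\[
\mu=dx_1\wedge\dots\wedge dx_N\wedge\dl{t_1}\wedge\dots\wedge\dl{t_\rho},\qquad \Omega=e\,\mu .
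\]
The form $\Omega$ is independent of the coordinates $x_i$ and of the trivialization, so it is a volume form on $\widehat X$. Taking the open set to meet $p(E_j)$, define
\[
a_j=\ord_{E_j}e,\qquad A_j=1+\ord_{E_j}\Omega .
\]

Near the generic point of $p(E_j)$, a power of $e$ is a unit on $X$ times a section of a very ample bundle. Hence $a_j>0$. The form $\mu$ is a product of regular forms and logarithmic differentials, so it has at most a simple pole along $E_j$. If $p(E_j)\neq X$, we may choose $x_1$ to vanish on $p(E_j)$. Writing $dx_1=x_1\dl{x_1}$ then shows that $\mu$ has no pole along $E_j$. Thus
\begin{equation}\label{E:ineq}
A_j\geq a_j>0,\qquad\text{and}\qquad A_j>a_j\ \text{ if }\ p(E_j)\neq X .
\end{equation}

Over $U$ we have $K_{\widetilde V}\sim\sum(A_j-1)E_j$ and $p^*L\sim-\sum a_jE_j$. Let $\lambda\geq1$ be the largest of the ratios $A_j/a_j$, attained at $E=E_0$, say. Then, over $U$,
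\[
K_{\widetilde V}+E+\sum_{j\neq0}(\lambda a_j-A_j+1)E_j\sim_{\mathbb Q}-\lambda\,p^*L ,
\]
and the coefficients in the sum are positive. By adjunction \cite[Section 4.1]{Kollar}, the pull-back of the left-hand side to the normalization of $E$ is the canonical class plus an effective $\mathbb Q$-divisor.

Let $\Phi$ be a connected component of the fiber of this normalization over a general point of $W$. It is a normal projective variety of dimension $c-1$, and $p:\Phi\to X$ is finite. With $H=p^*L$ we obtain
\begin{equation}\label{E:adj}
K_\Phi+\Gamma\sim_{\mathbb Q}-\lambda H,\qquad\Gamma\geq0 .
\end{equation}
If $c=2$, then $\Phi$ is a rational curve with $\deg H\leq2$, contrary to $\iota(X)\geq3$. So $c=3$.

Relation \eqref{E:adj} persists on the minimal resolution $\Phi'$ of $\Phi$, where $H$ is nef and big. It gives $(K_{\Phi'}+\frac23H)\cdot H<0$. By the cone theorem there is an extremal rational curve $\ell$ with $(K_{\Phi'}+\frac23H)\cdot \ell<0$. As $K_{\Phi'}\cdot\ell<0$, this curve is not contracted in $\Phi$. Hence $H\cdot \ell\geq\iota(X)\geq3$, and so $-K_{\Phi'}\cdot \ell>2$. By the classification of extremal rays on surfaces, $\Phi'=\Phi=\PP^2$ and $\ell$ is a line. Intersecting \eqref{E:adj} with $\ell$, we find
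\[
\lambda=1,\qquad H\cdot\ell=\iota(X)=3 .
\]

\subsection{The fibration by planes}
Since $\lambda=1$, every $E_j$ dominates $X$ by \eqref{E:ineq}. The generic fiber of $p$ is the normalized closure of a $T$-orbit. It is the affine toric variety whose weight cone is the effective cone of $X$. So $E_j$ corresponds to a facet of this cone, cut out by a linear form $\delta_j:\Pic X\to\mathbb Z$, and $\ord_{E_j}f=\delta_j(\deg f)$ for every nonzero homogeneous $f\in R$.

In particular, $f$ vanishes on $W$ if and only if $\delta_j(\deg f)>0$. Hence $W$ determines the facet, and $E$ is the only one of the $E_j$. Write $\delta$ for its linear form. Over $U$ we have $p^*M\sim-\delta(M)E$ for every $M\in\Pic X$. So $\delta$ is a positive multiple of the degree on $\ell$.

Regard $\delta$ as a one-parameter subgroup of $T$. Then $r(v)=\lim_{t\to0}\delta(t)v$ is a $T$-equivariant retraction of $V$ onto $W$. Its general fiber is a normal cone, hence irreducible. The image of $E$ in $V\times X$ is the closure of the set of points $(r(v),q(v))$. So the surfaces $p(\Phi)$ are the closures of the sets $q(r^{-1}(w)\cap\widehat X)$ for general $w\in W$. By equivariance, they are the general fibers of a rational map defined on $X$.

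The images of the lines of the planes $\Phi$ thus form a covering family of rational curves of dimension $(N-2)+2=N$. A general one is free and has anticanonical degree $3$. So these curves are dense in an irreducible component $\mathcal H$ of the space of rational curves on $X$. This component is proper because $\iota(X)=3$. At a general point of $X$, the tangent directions of its members fill the projective line determined by the tangent plane of $p(\Phi)$.

We now apply a theorem of Araujo \cite[Theorem 2.6]{ADK}. If the tangent directions of a proper covering family of rational curves at a general point form a linear space $\PP^d$, then the complement of a set of codimension at least $2$ is a $\PP^{d+1}$-bundle over a smooth base, and the members of the family which meet it are lines in the fibers. This gives $\varphi$ and proves Proposition \ref{P:irrelevant}. \qed

\section{Fano manifolds of pseudoindex at least three}

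In this section $X$ and $\Pi$ are as in Theorem \ref{T:A}. If $\iota(X)\geq4$, then $V_0$ has codimension at least $4$ by Proposition \ref{P:irrelevant}, and Theorem \ref{T:C} shows that $\Pi$ is diagonal. This proves part (1). We now assume that $\iota(X)=3$.

\subsection{The degeneracy divisor on a fibration by planes}
Let $W$ and $\varphi:X^\circ\to B$ be as in Proposition \ref{P:irrelevant}. We are free to remove closed sets of codimension at least $2$ from $B$. Both $X^\circ$ and $B$ are simply connected. Write $D|_{X^\circ}=D_h+\varphi^*D_B$, where every component of $D_h$ dominates $B$. Let $R^0\subset R$ be the subring spanned by the homogeneous elements of degree zero on the fibers, so that $W\simeq\Spec R^0$.

On a general fiber $P\simeq\PP^2$, the divisor $D$ cuts a simple normal crossing cubic $C$. Each component of $D_h$ cuts a smooth curve, so it accounts for exactly one component of $C$.

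\begin{lemma}\label{L:triangle}
If $C$ is a triangle, then at a general point of $W$ the variety $V$ is smooth and $\widehat D$ has simple normal crossings. If $C$ is not a triangle, then $\omega|_P\neq0$.
\end{lemma}
\begin{proof}
Suppose that $C$ is a triangle, and let $u,v,w\in R$ be the equations of the components of $D_h$. They restrict to coordinates on $P$. Every homogeneous element of $R$ is therefore a polynomial in $u,v,w$ whose coefficients are rational sections with only vertical zeros and poles. These coefficients are quotients of homogeneous elements of $R^0$. By finite generation, $R_h$ is the polynomial ring $R^0_h[u,v,w]$ for some nonzero $h\in R^0$. The other components of $D$ have equations in $R^0$, and the first claim follows.

Now suppose that $\omega|_P=0$. Then $TP(-\log C)$ is an isotropic subbundle of $TX(-\log D)|_P$, and the quotient is the normal bundle of $P$, which is trivial. So $\omega$ presents $\Omega^1_P(\log C)$ as a quotient of a trivial bundle. It follows that $h^0(\Omega^1_P(\log C))\geq2$, and $C$ has three components.
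\end{proof}

\begin{lemma}\label{L:bundle}
Suppose that $C$ is not a triangle. After removing a set of codimension at least $2$ from $B$, we have $X^\circ=\PP(M\oplus M^{-1}\oplus\OO_B)$ for a line bundle $M$, and $D_h=\{g(u,v,w)=0\}$ in the corresponding fiber coordinates. Either $g$ is a smooth cubic and $M$ is trivial, or $g=w(uv-w^2)$. In particular $R=R^0[u,v,w]$.
\end{lemma}
\begin{proof}
Let $D_1$ be the component of $D_h$ which cuts a smooth cubic or conic on $P$, and put $\alpha=\Res_{D_1}\omega$. The points $b\in B$ over which the fiber $C_b$ of $D_1$ is not a smooth curve form the zero set of a discriminant. This set is a divisor or is empty. It has no component in common with $D_B$, by generic smoothness applied to the smooth intersections of $D_1$ with the components of $\varphi^*D_B$. To prove that it is empty, it is thus enough to exclude a singular curve $C_b$ with $b\notin D_B$.

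Assume first that $C$ is smooth. By Lemma \ref{L:triangle}, $\alpha$ is nonzero on the general fiber of $D_1$. Suppose that $C_b$ is a singular cubic and $b\notin D_B$. The closed form $\alpha$ is holomorphic near $C_b$. It vanishes on the normalizations of the components of $C_b$, since they are rational. So it has no periods on $C_b$ and is exact in a neighborhood of $C_b$. It then vanishes on the nearby compact fibers, a contradiction.

Thus every $C_b$ is smooth. The periods of $\alpha|_{C_b}$ are locally constant on $B\setminus D_B$, because $\alpha$ is closed. So the cubics $C_b$ are isomorphic, hence projectively equivalent. The pair $(X^\circ,D_1)$ is then a bundle over $B$ with the finite structure group $\Aut(\PP^2,C)$. It is trivial because $B$ is simply connected.

Assume now that $C$ is the union of a conic and a line, and let $D_2$ be the component of $D_h$ which cuts the line. We may assume that $D_2\to B$ is a $\PP^1$-bundle. Since $\omega|_P\neq0$, the biresidue of $\omega$ takes opposite nonzero values at the two nodes of $C$. These nodes therefore lie on different connected components $\Gamma_1,\Gamma_2$ of $D_1\cap D_2$. Both components meet every fiber of $D_2$, so no such fiber is contained in $D_1\cap D_2$. Hence $D_1\cap D_2$ consists of the two disjoint sections $\Gamma_1$ and $\Gamma_2$.

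Suppose that $C_b$ is singular and $b\notin D_B$. Then $C_b$ is a pair of lines, one of which meets $\Gamma_1$ transversally at one point and misses $\Gamma_2$. On this line $\alpha$ has a single pole, with nonzero residue, which is impossible. So every fiber of $\varphi$ carries a smooth conic with an ordered pair of distinct points. These configurations form one orbit of $\mathrm{PGL}_3$, with stabilizer $\{\mathrm{diag}(t,t^{-1},1)\}$. The structure group of $\varphi$ reduces to this copy of $\C^*$, which gives $M$.

The last assertion holds because line bundles and their sections extend uniquely from $X^\circ$ to $X$.
\end{proof}

\subsection{Replacing the cubic by a triangle}
In the situation of Lemma \ref{L:bundle}, the equation of $D$ is $g(u,v,w)f'$ with $f'\in R^0$.

\begin{lemma}\label{L:replace}
There is a generically symplectic Poisson structure $\Pi_0$ on $X$ with $\D(\Pi_0)=\{uvwf'=0\}$.
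\end{lemma}
\begin{proof}
Work over an open subset of $B$ on which $M$ is trivial, and put $x=u/w$ and $y=v/w$. By the K\"unneth formula,
\[
\omega=a\,\omega_g+\frac{d(xy-1)}{xy-1}\wedge\gamma+\tau .
\]
Here $a$ is a function on the base, $\gamma$ and $\tau$ are forms on the base with logarithmic poles on $D_B$, and $\gamma=0$ if $g$ is smooth. Since $d\omega=0$, the function $a$ is constant and $\gamma$ and $\tau$ are closed. Since $\omega^n=na\,\omega_g\wedge\tau^{n-1}$, we have $a\neq0$ and $\tau$ is nondegenerate. Therefore
\[
\omega_0=a\,\dl x\wedge\dl y+\frac{d(xy)}{xy}\wedge\gamma+\tau
\]
is a closed nondegenerate logarithmic form with poles on $\{uvwf'=0\}$.

If $g$ is smooth, this formula is global on $X^\circ$. Otherwise $\omega_0$ is the limit, as $\varepsilon\to0$, of the pull-backs of $\omega$ under $(u:v:w)\mapsto(u:v:\varepsilon w)$, so it is again well defined on $X^\circ$. Its inverse extends to $X$.
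\end{proof}

\subsection{Proof of Theorem \ref{T:A}}
It remains to prove part (2). Let $S\subset V_0$ be the locus where $V$ is singular or $\widehat D$ fails to have simple normal crossings. By Proposition \ref{P:irrelevant} it has codimension at least $3$. We show that $X$ is toric and that $D$ has the stated equation by induction on the number of components of $S$ of codimension $3$. If there are none, Theorem \ref{T:C} gives the result with $s=0$.

Let $W$ be such a component. It is a component of $V_0$, and by Lemma \ref{L:triangle} the associated cubic is not a triangle. Lemma \ref{L:bundle} gives $V=\C^3\times V'$ with $V'=\Spec R^0$, and
\[
S=(\{0\}\times V')\cup(\C^3\times S'),
\]
where $S'$ is the analogous locus for the divisor $\{f'=0\}$ on $V'$. For the structure $\Pi_0$ of Lemma \ref{L:replace}, the corresponding locus is $\C^3\times S'$. It lies in $V_0$, so $\D(\Pi_0)$ has simple normal crossings, and it has one component of codimension $3$ fewer than $S$.

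By induction, $X$ is toric and $uvwf'=g_1\cdots g_s\,z_1\cdots z_m$ in suitable variables. If $u$ divided some $g_a$, then $\{u_a=v_a=w_a=0\}$ would be a component of $\C^3\times S'$ contained in $\{u=0\}$, which is impossible. The same holds for $v$ and $w$. So $u,v,w$ are, up to scalars, three of the variables $z_j$, and $g(u,v,w)f'$ has the required form.

Finally, $q^*\omega$ is a logarithmic form on
\[
V\setminus\widehat D=\prod_a\big(\C^3\setminus\{g_a=0\}\big)\times(\C^*)^m .
\]
The logarithmic forms on $\C^3\setminus\{g=0\}$ are generated by $dg/g$ and by the pull-backs of those on $\PP^2\setminus\{g=0\}$, as one sees on the triple cover $\{g=1\}\times\C^*$. Hence they are generated by $\omega_g$ and the logarithmic differentials of the factors of $g$. The K\"unneth formula gives the last assertion of the theorem. \qed

\subsection{Examples}\label{S:examples}

\begin{example}
Let $g$ be a smooth cubic. The product of $(\PP^2,\omega_g^{-1})$ with a generically symplectic diagonal structure on $\PP^{2n-2}$ has pseudoindex $3$ and a simple normal crossing degeneracy divisor. It is not diagonal. Replacing $\PP^2$ by a cubic surface with a smooth anticanonical curve gives an example of pseudoindex $1$ which is not toric.
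\end{example}

\begin{example}
On $(\PP^1)^{2n}$, with affine coordinates $x_i$, put $y_1=x_1$ and $y_i=x_i-x_{i-1}$ for $i>1$. Let
\[
\omega=\sum_{i<j}(-1)^{i+j}\dl{y_i}\wedge\dl{y_j}.
\]
For $i<2n$, the residue of $\omega$ along $\{x_i=\infty\}$ is the restriction of $\pm\, d\log(y_{i+1}/y_i)$. This is zero, because $y_{i+1}/y_i=-1$ there. The form $\omega^n$ is a nonzero multiple of $dx_1\wedge\dots\wedge dx_{2n}/(y_1\cdots y_{2n})$. So $\omega^{-1}$ is a Poisson structure with the simple normal crossing degeneracy divisor
\[
\{x_1=0\}\cup\{x_1=x_2\}\cup\dots\cup\{x_{2n-1}=x_{2n}\}\cup\{x_{2n}=\infty\}.
\]
In homogeneous coordinates the middle components are quadrics of rank $4$. Thus the normal form in Theorem \ref{T:A}(2) does not hold for pseudoindex $2$.
\end{example}

\begin{example}
Let $g(x_0,x_1,x_2)$ be a smooth cubic, and let $n\geq2$. On $\PP^{2n}$ the form
\[
\omega=\omega_g+\sum_{i=1}^{n-1}d\log\frac{x_{2i+1}^3}{g}\wedge d\log\frac{x_{2i+2}^3}{g}
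\]
is closed and satisfies $\omega^n\neq0$. Outside $\{x_0=x_1=x_2=0\}$ it has logarithmic poles on the anticanonical divisor $\{g\,x_3\cdots x_{2n}=0\}$, so it is the inverse of a Poisson structure. The divisor has simple normal crossings outside this set of codimension $3$, and does not have normal crossings along it. So the codimension cannot be lowered in any of the four theorems. Many other singularities in codimension $3$ are constructed in \cite{MPS}.
\end{example}

\section{Fano manifolds with cyclic Picard group}

Let $X$ and $\Pi$ be as in Theorem \ref{T:B}. By Theorem \ref{T:D}, the divisor $D$ has normal crossings. The irrelevant locus is the vertex of $V$, which has codimension $2n+1\geq5$. So if $D$ is simple, Theorem \ref{T:C} shows that $\Pi$ is diagonal, and the toric manifold $X$ is $\PP^{2n}$. It remains to prove that $D$ is simple whenever it is reducible.

\subsection{Existence of a symmetry}

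\begin{lemma}\label{L:action}
If $D$ is reducible, then $X$ has a nontrivial $\C^*$-action which preserves $\omega$.
\end{lemma}
\begin{proof}
Two components of $D$ have proportional classes, so they carry a nonzero logarithmic $1$-form. Contracting it with $\Pi$ gives a nonzero section of $TX(-\log D)$. The linear algebraic group $\Aut^0(X,D)$ is therefore nontrivial.

If this group contained an additive group, the affine variety $X\setminus D$ would contain an open set of the form $\C\times Y$. By the K\"unneth formula such a set has no nonzero logarithmic form of top degree, whereas $\omega^n$ is one. So the group contains $\C^*$, which preserves $\omega$ by Subsection \ref{S:basic}.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
Assume that $D$ is reducible and fix an action as in Lemma \ref{L:action}. By \cite{BB}, there is a component $F$ of the fixed locus such that the points flowing to $F$ as $t\to0$ form an open set $X^+$. The limit map $r:X^+\to F$ is a locally trivial bundle with fiber $\C^m$, $m\geq1$, and the action on the fibers has positive weights. The manifold $F$ is rationally connected, since $X$ is. Hence it is simply connected.

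Let $x\in F$, and let $Q\subset T_xX$ be the intersection of the tangent spaces of the branches of $D$ at $x$. The weights on the fiber of $TX(-\log D)$ at $x$ are those on $Q$, together with zeros. They are nonnegative. They are also symmetric about zero, because $\omega$ is invariant and nondegenerate. So they all vanish. It follows that $F$ is locally the intersection of the $m$ branches of $D$ whose normal weight is positive.

As $F$ is simply connected, these branches can be labelled along the whole of $F$. The action spreads them to $m$ distinct smooth irreducible components $Y_1,\dots,Y_m$ of $D\cap X^+$.

If $F$ is a point, then $D$ has at least $2n$ components, so the index of $X$ is at least $2n$. By \cite{KO}, $X$ is a projective space or a quadric.

If $\dim F>0$, then $X^+$ contains a complete curve. Every prime divisor on $X$ is ample, so $X\setminus X^+$ has codimension at least $2$. We have $\OO(Y_i)\simeq r^*N_i$ for line bundles $N_i$ on $F$, and the equations of the $Y_i$ define a morphism $X^+\to N_1\oplus\dots\oplus N_m$ over $F$. On each fiber it is given by weighted homogeneous polynomials with independent linear parts, so it is an isomorphism. The Euler vector field of the summand $N_1$ vanishes along $Y_1$ and extends to $X$. By Wahl's theorem \cite{Wahl}, a projective manifold with a nonzero vector field vanishing on an ample divisor is a projective space.

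In both cases $X$ embeds in $\PP^{2n+1}$. The normalization of a component of $D$ is then an irreducible projective variety of dimension $2n-1$ with an unramified map to $\PP^{2n+1}$. Fulton and Hansen \cite{FH} proved that such a map is an embedding when twice the dimension of the source exceeds that of the target. This holds here because $n\geq2$. So the components of $D$ are smooth, and the theorem follows. \qed

\end{document}
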